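\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HS}{\mathbb{H}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\per}{per}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Sharp Constant in Scott's Separability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the index needed to separate an element from a finitely generated subgroup of a surface group. For every compact hyperbolic surface and every fixed rank we find the worst case asymptotically: it is the boundary length of the convex core divided by twice the systole. For arbitrary rank we prove a linear bound whose constant depends on neither the surface nor its metric.
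\end{abstract}

\maketitle

\section{Introduction}

Given a subgroup $S$ of a group $G$ and $\gamma\in G-S$, let $D(S,\gamma)$ be the least index of a subgroup of $G$ that contains $S$ and omits $\gamma$. The group $G$ is \emph{LERF} if this number is finite whenever $S$ is finitely generated. Scott \cite{Scott} proved that surface groups are LERF. We ask how large $D(S,\gamma)$ can be for these groups.

Let $\Sigma$ be a compact connected hyperbolic surface, orientable or not, whose boundary is geodesic or empty. Let $s$ be the length of its shortest closed geodesic, and let $G=\pi_1(\Sigma)$ act on the hyperbolic plane $\HS$. Let $S<G$ have infinite index and finite rank $n\geq1$, and let $X$ be the corresponding cover. Write $\Co$ for the convex core of $X$ and $L$ for the length of $\partial\Co$. When $n=1$ the core is a circle, and $L$ is twice its length. Fix a point $o$ in the preimage $\Ct\subset\HS$ of $\Co$, and for $\gamma\in G-S$ put $\ell=d(\gamma o,\Ct)$. Thus $\ell$ is at most the length of any based loop representing $\gamma$.

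For a metric built from right-angled pentagons, Patel \cite[Theorem 7.1]{Patel} proved that $D(S,\gamma)<4n-4+8.1L$ when $\ell=0$. In her general bound, $8.1$ becomes a factor exponential in the length of $\gamma$. Hagen and Patel \cite{HP} obtained bounds for virtually special groups, and Louder, McReynolds and Patel \cite{LMP} bounded the order of a separating quotient. The strongest earlier estimate that we know comes from Lazarovich, Levit and Minsky \cite{LLM}. For closed $\Sigma$, they embed a locally convex subsurface $Y$ of a cover in a cover of area at most $\Area(Y)+b_\Sigma|\partial Y|$, where $b_\Sigma$ depends on $\Sigma$. This gives $D(S,\gamma)\leq (n-1)/|\chi(\Sigma)|+O_\Sigma(L+\ell)$.

Our first theorem identifies the dependence on the surface.

\begin{theorem}\label{A}
There is an absolute constant $C$ such that, for all $\Sigma$, $S$ and $\gamma$,
\[
D(S,\gamma)\leq \frac{n-1}{|\chi(\Sigma)|}+C\,\frac{L+\ell}{s}.
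\]
Also, every closed geodesic of length $t$ lifts to an embedded loop in a cover of degree at most $Ct/s$.
\end{theorem}

The second assertion was known for long geodesics with $C$ depending on the topology of $\Sigma$, by work of Gaster and Patel; see \cite{Gaster,AGPS}.

Our main result gives the best possible coefficient of $L$ when the rank is small compared with $L$. It also removes $\ell$ from the leading term.

\begin{theorem}\label{B}
Let $\delta=10^{-6}$. For each $\Sigma$ there is a constant $C_\Sigma$ such that, for all $S$ and $\gamma$,
\[
D(S,\gamma)\leq \frac{L}{2s}+C_\Sigma\, n^{\delta}(n+L+\ell)^{1-\delta}.
\]
\end{theorem}

\begin{corollary}\label{asym}
Fix $\Sigma$ and $n\geq1$. The maximum of $D(S,\gamma)$, over all $S$ of rank $n$ and all $\gamma\notin S$ with $L\leq t$ and $\ell\leq t$, is asymptotic to $t/(2s)$ as $t\to\infty$.
\end{corollary}

Examples in Section 8 show that, in general, the first coefficient in Theorem \ref{A} cannot be lowered and the other two have the right order. They also show that the sharp coefficients $1/|\chi(\Sigma)|$ and $1/(2s)$ cannot always hold together. We do not determine the best constant when $n$ is comparable to $L+\ell$, and we have not optimized $\delta$.

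For Theorem \ref{A} we cut $\Sigma$ along distance minimizing arcs and complete a graph immersion to a covering, by the method of Hall and Stallings \cite{Hall,Stallings}. Arc systems are used for lifting curves in \cite{AN}. For Theorem \ref{B} we note that a core of small rank consists mostly of long thin strips. We exchange these for paths crowded into a finite cover that has been cut open at random. A path that winds around a geodesic of length $\lambda$ uses about one sheet for each length $\lambda$, and the sheets used by all other paths are negligible. As in \cite{LLM}, we finish by completing a surface with short boundary to a finite cover.

\section{Preliminaries}

Implied constants are absolute in Section 3. Elsewhere they may depend on $\Sigma$, and on nothing else. Lengths are denoted by $|\cdot|$. The letter $q$ denotes a parameter that is sufficiently large in terms of $\Sigma$.

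For an oriented geodesic segment $I\subset\HS$, the \emph{strip} $\St(I)$ is the closed region between the perpendiculars at its endpoints. We call $I$ its \emph{central segment}. The closures of the two complementary regions are the \emph{half-planes} $H^-(I)$ and $H^+(I)$ of $I$. For a unit speed ray $c$, put $H_c(t)=H^+(c[0,t])$. Let $\pi_R$ be the nearest point projection to a closed convex set $R$. We use three standard facts.

\begin{itemize}
\item[(H1)] The map $\pi_R$ is $1$-Lipschitz. A geodesic from $z$ to a point of $R$ passes within $O(1)$ of $\pi_R(z)$. A convex set at distance $t\geq1$ from $R$ has projection of diameter $O(e^{-t})$.
\item[(H2)] Suppose corresponding endpoints of $I$ and $I''$ are within distance $r$. Removing $r+O(1)$ from both ends of $I''$ leaves a segment $I'$ which, if nonempty, satisfies $H^\pm(I)\subset H^\pm(I')$.
\item[(H3)] A nontrivial element of $G$ moves a point at distance $r$ from its axis by at least $2r-O(1)$. A segment with both ends within $r$ of a line is within $1$ of that line, except for length $r+O(1)$ at each end.
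\end{itemize}

\noindent{\bf Definition.} The stabilizer in $G$ of an axis is infinite cyclic. The translation length of a generator is the \emph{period} of the axis. The axis is \emph{short} if its period is at most $q$.

\begin{lemma}\label{axes}
If $A\neq A'$ are short axes, then $|\pi_A(A')|=O(q)$. Hence $A'$ stays within distance $r$ of $A$ for length at most $2r+O(q)$, and if the axes cross then their angle is at least $e^{-O(q)}$.
\end{lemma}

\begin{proof}
Otherwise the axes are as close as we please along a segment of length $20q$. The commutator of the squares of their generators then moves the midpoint by less than $s$. So these squares commute, and $A=A'$.
\end{proof}

\noindent{\bf Definition.} A ray $c$ \emph{leaves $R$ with delay} $B\geq1$ if $c(0)\in R$ and $d(c(t),R)\geq t-B$ for all $t\geq0$.

\medskip

A ray that starts in $R$ by crossing a supporting line at angle $\theta$ has delay $1+\log(1/\sin\theta)$. By (H1), a geodesic leaves the closed $1$- or $2$-neighborhood of a convex set with delay $O(1)$, starting from its last point in that neighborhood.

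\begin{lemma}\label{rays}
There is a constant $K$ with the following property. Let $c,c'$ leave $R$ with delay $B$, and let $t\geq KB$.
\begin{enumerate}
\item We have $d(H_c(t),R)\geq t-B-O(1)\geq1$, and $\pi_R$ maps $c\cup H_c(t)$ to within $O(B)$ of $c(0)$.
\item If $H_c(t)$ comes within distance $1$ of $c'\cup H_{c'}(t)$, then $d(c(u),c'(u))\leq KB$ for $0\leq u\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in H_c(t)$, the segment $[c(0),z]$ passes within $O(1)$ of $c(t)$. Convexity of $d(\cdot,R)$ gives the distance bound. By (H1),
\[
u\geq d(c(0),\pi_Rc(u))+(u-B)-O(1),
\]
and $\pi_R(H_c(t))$ has bounded diameter. This proves (1).

For (2), take $z\in c'\cup H_{c'}(t)$ within $1$ of $H_c(t)$. By (1), $\pi_R(z)$ is within $O(B)$ of both $c(0)$ and $c'(0)$. So the segments $[c(0),z]$ and $[c'(0),z]$ stay within $O(B)$ of each other, and both have length at least $t-O(B)$. Up to time $t$ they are within $O(1)$ of $c$ and $c'$ respectively.
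\end{proof}

\begin{lemma}\label{div}
Given at most $a$ positive integers, each at most $b$, and an integer $r_0\geq0$, some integer $r$ with $r_0<r\leq r_0+2\sqrt{ab}+2$ divides none of them.
\end{lemma}

\begin{proof}
Let $e=\lfloor\sqrt{ab}\rfloor+1$. Each given integer has at most $b/e$ divisors that are at least $e$. Since $ab/e<e$, one of $r_0+e,\dots,r_0+2e-1$ works.
\end{proof}

\section{Embedding a Convex Surface in a Finite Cover}

A subset of a connected cover is \emph{convex} if its full preimage in $\HS$ is convex. All embeddings commute with the projections to $\Sigma$.

\begin{theorem}\label{embed}
Let $Y$ be a compact convex subsurface, with piecewise smooth boundary, of a cover $X$ of $\Sigma$. Then $Y$ embeds in a cover of degree at most $\mu+O(E)$, where
\[
\mu=\Area(Y)/\Area(\Sigma),\qquad E=|\partial Y|/s+1.
\]
\end{theorem}

\begin{proof}
If $\Sigma$ is closed, let $\alpha$ be a closed geodesic of length $s$, which is simple, and let $F$ be $\Sigma$ cut along $\alpha$. Otherwise let $F=\Sigma$.

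\medskip
\emph{Step 1: Hexagons.} The cut locus of $\partial F$ is a spine of $F$; compare \cite{BE}. From a vertex of valence $k\geq3$ there are $k$ shortest paths to $\partial F$, which we call ribs. A thin neighborhood of these ribs is a $2k$-gon. The rest of $F$ is a union of rectangles, one for each edge of the spine. Cut each $2k$-gon into hexagons and absorb each rectangle into an adjacent hexagon. We have now cut $F$ into hexagons along disjoint arcs, each following two ribs to within $s/20$. The sides of a hexagon alternate between arcs and \emph{boundary sides} in $\partial F$. The dual graph $\Theta_F$ is a trivalent spine.

Distinct lifts to $\HS$ of a distance minimizing segment of $\Sigma$ are at least $s/2$ apart. Indeed, if $z,z'$ lie on one lift and $d(z,gz')<s/2$, then $d(z,z')<s/2$ by minimality. Thus $d(z',gz')<s$ and $g=1$. In the closed case, distinct lifts of $\alpha$ are also at least $s/2$ apart, since we can arrange $d(z,z')\leq s/2$ using the stabilizer of the lift.

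Ribs minimize distance in $\Sigma$. So a path in $\HS$ of length at most $s/3$ meets at most two lifts of each arc. In the closed case it meets at most one lift of $\alpha$. It then meets $O(1)$ lifts of each boundary side, because these sides have length at most $2s$.

\medskip
\emph{Step 2: Counting.} Each component of $\partial Y$ has length at least $s$, unless $Y$ is a disc. Hence $\partial Y$ is covered by $O(E)$ paths of length at most $s/3$. By Step 1, any given hexagon or minimizing segment has $O(E)$ lifts to $X$ that meet $\partial Y$.

Let $h(z)$ be the number of points of $Y$ over $z\in\Sigma$. Joining two points by a minimizing segment shows that their values of $h$ differ by $O(E)$. The mean of $h$ is $\mu$, so $|h-\mu|=O(E)$ everywhere. It follows that at most $\mu+O(E)$ lifts of each hexagon meet $Y$.

In the closed case, cut $X$ along the preimage of $\alpha$. In both cases we now have a cover of $F$. In its dual graph, let $\Theta$ be the subgraph spanned by the hexagons that meet $Y$. By convexity, in each component that $\Theta$ meets, it is connected and carries the fundamental group. The rest of that component consists of trees hanging from $\Theta$.

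A finite graph immersed in $\Theta_F$ with at most $d$ vertices in each fiber embeds in a $d$-sheeted cover. One adds vertices to make all fibers of size $d$, and extends the partial matching over each edge \cite{Hall,Stallings}. If $\partial\Sigma\neq\varnothing$, applying this to $\Theta$ finishes the proof. Assume from now on that $\Sigma$ is closed.

\medskip
\emph{Step 3: Closing the lifts of $\alpha$.} The closed components of the preimage of $\alpha$ lie in $Y$. The noncompact components $\beta$ that meet $Y$ also meet $\partial Y$, so there are $O(E)$ of them. Each side of such a line $\beta$ traces a reduced path in the dual graph. This \emph{side path} meets $\Theta$ in a single finite subpath.

Let $\beta_0$ be the segment of $\beta$ that adjoins, on either side, hexagons of $\Theta$. Extend it by between $3s$ and $6s$ at each end, to a segment $\beta_1$ whose length is a multiple of $2s$ and whose ends avoid the arcs. Add to $\Theta$ the two side paths of every $\beta_1$.

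Fix $z\in\alpha$ away from the arcs. A lift of $z$ in $\beta_0-Y$ adjoins a hexagon that meets $\partial Y$ and lies over one of the at most two hexagons adjoining $z$. There are therefore $O(E)$ such lifts in total. So the sets $\beta_1-Y$ form $O(E)$ segments of total length $O(Es)$. We have thus added $O(E)$ vertices to each fiber.

Each added path runs at least two edges into the hanging trees at both ends. Two consecutive edges determine a boundary side of a hexagon, and hence determine the side path. The ends of the added paths are therefore distinct leaves. For each added path, identify its two ends. They lie over the same hexagon, and their edges cross the two different arc sides adjoining one boundary side. So the graph is still immersed in $\Theta_F$.

Complete this graph to obtain a cover $\widehat F\to F$ of degree $d\leq\mu+O(E)$. The two sides of $\beta_1$ have become two boundary circles of $\widehat F$, each a copy of $\beta_1$ with its ends identified. Glue them together. Also restore the gluings along the closed lifts of $\alpha$. Then $Y$ embeds in the resulting surface.

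Over each component of $\partial F$, the glued circles have the same total degree, which is at least $h(z)$. The remaining circles therefore have total degree $u=O(E)$.

\medskip
\emph{Step 4: The remaining circles.} Every even permutation of $v$ letters is a product of two $v$-cycles \cite{Bertram}. For odd $v$, it is therefore a commutator and a product of two squares. A $v$-cycle itself is then both a commutator and a square.

Thus, for odd $v$, a surface with $\chi<0$ and one boundary circle has a $v$-sheeted cover with any prescribed even boundary monodromy. One with $\chi<0$ and two boundary circles has a cover with any even monodromy on one circle and a $v$-cycle on the other. We do not require these covers to be connected. Note also that the product of the boundary monodromies of $\widehat F$ is even, being a product of commutators or squares.

Suppose $\alpha$ is two-sided. The monodromies $\sigma_1,\sigma_2$ of the remaining circles over the two copies of $\alpha$ have equal parity. Append to both a disjoint transposition, a fixed point, or both, as needed. This gives even permutations $\sigma_1',\sigma_2'$ of an odd number $v\leq u+3$ of letters. If $\alpha$ separates, add a cover of $F$ with boundary cycle types $(\sigma_2',\sigma_1')$. If not, add two covers with types $(\sigma_2',\zeta)$ and $(\zeta,\sigma_1')$, where $\zeta$ is a $v$-cycle. The unglued circles over the two copies of $\alpha$ now have the same list of degrees, and we glue them in pairs.

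Suppose $\alpha$ is one-sided. The monodromy of the glued circles is a square, so that of the remaining circles is even. Append a fixed point if $u$ is even, and add a cover of $F$ with this cycle type. Glue corresponding circles by lifts of the involution of $\partial F$. If there is an extra circle of degree one, glue it to itself by the involution.

In each case we obtain a cover of $\Sigma$ of degree at most $d+2u+6$. Keep the component containing $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $x\neq y$ be the images of $o$ and $\gamma o$ in $X$. If $y\notin\Co$, the convex hull of $\Co\cup\{y\}$ is obtained by replacing one boundary geodesic with a homotopic geodesic loop at $y$. In all cases the hull has perimeter at most $L+2\ell$. By Gauss--Bonnet its area is at most $2\pi(n-1)+\pi$. Apply Theorem \ref{embed} to a thin neighborhood of it, noting that $L\geq s$. The subgroup of the resulting cover contains $S$, and omits $\gamma$ because $x\neq y$. For the second assertion, use a thin neighborhood of the closed geodesic in its cyclic cover.
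\end{proof}

\section{Replacing Strips by Models}

Until the last paragraph of Section 7, $\Sigma$ is closed. Covers may be disconnected.

A \emph{polygonal set} $Z$ in a cover is a finite union of geodesic triangles and segments. Its perimeter $\per(Z)$ is the length of its frontier, where a segment is counted twice if $Z$ lies on neither side of it. For a constant $\kappa$, define the \emph{cost}
\[
\|Z\|=\Area(Z)/\Area(\Sigma)+\kappa\per(Z).
\]
Cost is subadditive under unions. We fix $\kappa$ as in the next lemma.

\begin{lemma}\label{cost}
For $\kappa$ large in terms of $\Sigma$, every connected polygonal set $Z$ embeds in a cover of degree at most $\|Z\|+\kappa$.
\end{lemma}

\begin{proof}
Pass to the cover corresponding to the image of $\pi_1(Z)$, and thicken $Z$ slightly. Its complementary regions are discs and annuli. Its convex hull $Y$ is obtained by filling the discs and pulling the boundary curve tight in each annulus. So $|\partial Y|\leq\per(Z)$.

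The added regions lift to $\HS$ or to annular covers. There, in Fermi coordinates, the area form has the primitive $\sinh r\,dt$, of norm at most $1$. Hence $\Area(Y-Z)\leq2\per(Z)$. Now apply Theorem \ref{embed}.
\end{proof}

\noindent{\bf Definition.} Suppose finitely many strips or half-planes are each mapped to a cover $W$ by a lift of $\HS\to\Sigma$. They are \emph{separated in $W$} if, for some $r>0$, their $r$-neighborhoods are mapped injectively with disjoint images.

\medskip

\noindent{\bf Definition.} A \emph{model} for segments $I_1,\dots,I_k$ consists of a cover $W$, lifts $\phi_j:\HS\to W$ and a polygonal set $Z_W\subset W$, such that:
\begin{enumerate}
\item the $2k$ half-planes $\phi_j(H^\pm(I_j))$ are separated, and their interiors miss $Z_W$;
\item for each $j$, the set $Z_W$ contains the image under $\phi_j$ of a path joining the endpoints of $I_j$.
\end{enumerate}
Its cost is $\|Z_W\|$.

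\medskip

The paths in (2) may cross themselves and each other. Models may be combined by disjoint union. A model also serves for any subfamily of the segments, and for any $G$-translates of them.

\begin{lemma}\label{replace}
Let $S\leq S'\leq G$, and suppose the images $x,y$ of $o,\gamma o$ in $X'=\HS/S'$ are distinct. Let $Z\ni x,y$ be a connected polygonal set with $\pi_1(Z)\to\pi_1(X')$ onto. Suppose the strips $\St(I_j)$ are separated in $X'$, avoid $x$ and $y$, and meet $Z$ exactly in their central segments. Let $Z^\circ$ be $Z$ with the interiors of these segments removed. If the $I_j$ have a model of cost $b$, then
\[
D(S,\gamma)\leq\|Z^\circ\|+b+\kappa.
\]
\end{lemma}

\begin{proof}
Remove the open strips from $X'$ and the open half-planes from $W$. Glue corresponding boundary lines using the $\phi_j$. The two pieces lie on opposite sides of each line, so the result maps to $\Sigma$ by a local isometry. It is complete, because the lines have disjoint collars of fixed width. Hence it is a cover.

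Consider the component of $Z^\circ\cup Z_W$ containing $x$. In any path in $Z$, a passage along $I_j$ can be replaced by the path in (2), without changing the homotopy class of the projection to $\Sigma$. So this component contains loops at $x$ representing all elements of $S$, and a path from $x$ to $y\neq x$ representing $\gamma$. Apply Lemma \ref{cost} to it.
\end{proof}

The next lemma is a form of Klein's combination theorem.

\begin{lemma}\label{close}
Let $I$ be a segment of the axis of $w\in G$, oriented by $w$, whose half-planes are separated in $\HS/S'$. Suppose $w^r\partial H^-(I)\subset H^+(I)$. Remove the interiors of $H^-(I)$ and of the half-plane in $H^+(I)$ bounded by $w^r\partial H^-(I)$, and glue by $w^r$. The result is $\HS/\langle S',w^r\rangle$.
\end{lemma}

\begin{proof}
The result is a cover as before, and van Kampen's theorem identifies its group.
\end{proof}

We call this operation \emph{closing the axis with exponent $r$}. The surviving part of $H^+(I)$ is the \emph{new strip}.

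\medskip

Our half-planes will come from chords. Let $R$ be a closed convex set invariant under $\Lambda\leq G$. A \emph{chord} of delay $B$ is a segment which is the intersection of $R$ with a line, and whose two prolonging rays leave $R$ with delay $B$. Given $t\geq KB$, say that rays $c,c'$ \emph{clash} if $d(c(u),c'(u))\leq KB$ for $0\leq u\leq t$.

\begin{lemma}\label{chords}
Take finitely many chords of delay $B$. List the rays $gc$, where $g\in\Lambda$ and $c$ is one of their prolonging rays.
\begin{enumerate}
\item Suppose no two entries clash, and prolong each chord by $t$ at both ends. The half-planes of the prolonged chords are separated in $\HS/\Lambda$. Their interiors miss the images of $R$ and of the prolonged chords.
\item Suppose $B=O(q)$, and the chords lie on short axes and are pairwise inequivalent under $\Lambda$. Then no two entries clash, for a suitable $t=O(q)$.
\end{enumerate}
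\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{rays}. For (2), take $t$ to be a large multiple of $q$. By Lemma \ref{axes}, clashing rays lie on the same axis and point the same way. So they prolong the same translate of a chord at the same end. A segment has trivial stabilizer, and therefore they are the same entry.
\end{proof}

\section{Models for Periodic Segments}

Fix a primitive closed geodesic $\eta$ whose complementary regions are discs. We also write $\eta$ for a generator of the stabilizer of one lift $\widetilde\eta$. A segment of length $t$ meets $O(t+1)$ lifts of $\eta$. By compactness of the unit tangent bundle, there are constants $\theta,t_1>0$ such that each segment of length $t_1$ crosses a lift at angle at least $\theta$.

The group $G$ embeds in the reflection group of a right-angled pentagon \cite{Scott}. That group embeds in $GL_5(\mathbb Z)$ by its geometric representation \cite[\S\S5.3--5.4]{Hum}. For a prime $p$, let $\Sigma_p$ be the regular cover defined by reduction modulo $p$. Its degree is at most $p^{25}$. The following choice of a small prime is a standard device; see \cite{Bou}.

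\begin{lemma}\label{prime}
For each segment of length $t\geq2$ there is a prime $p=O(t^3)$ such that the lifts of $\eta$ meeting it project to distinct closed geodesics of $\Sigma_p$.
\end{lemma}

\begin{proof}
Write these lifts as $g_i\widetilde\eta$, with $g_io$ within $O(1)$ of the segment. For $i\neq j$, the element $g=g_i^{-1}g_j$ has word length $O(t)$ and lies outside $\langle\eta\rangle$, the centralizer of $\eta$. So the matrix $g\eta-\eta g$ has a nonzero entry, of size at most $e^{O(t)}$. The product of these entries over all pairs has size at most $e^{O(t^3)}$. By Chebyshev's estimate, some prime $p=O(t^3)$ does not divide it. Modulo $p$, no such $g$ is a power of $\eta$.
\end{proof}

\noindent{\bf Cutting at random.} In a cover of finite degree $d$, select each closed geodesic over $\eta$ independently with probability $\tau$. For a component $\HS/\Lambda$, the lifts of the selected geodesics divide $\HS$ into closed convex regions. Choose one region $R$ from each $\Lambda$-orbit, and let $\Lambda_R$ be its stabilizer in $\Lambda$. Doing this for all components, put
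\[
M=\bigsqcup R/\Lambda_R\ \subset\ W=\bigsqcup\HS/\Lambda_R .
\]
Then $\Area(M)=d\Area(\Sigma)$. The perimeter of $M$ is at most $2d|\eta|$, and its expectation is $2\tau d|\eta|$. Suppose $k$ chords of these regions satisfy the hypothesis of Lemma \ref{chords}(1). Adding their prolongations to $M$ gives a model for the prolonged chords, of cost at most
\begin{equation}\label{modelcost}
d+O(\per(M)+kt).
\end{equation}

From now on put
\[
m=q^{400},\qquad T=q^2m,\qquad \varepsilon=q^{-1/3}.
\]

\begin{theorem}\label{periodic}
Let $J$ be a segment of length at least $m/2$, within distance $1$ of a short axis $A$ of period $\lambda$. There are disjoint subsegments of $J$ which cover all but length $O(|J|/q)$ and have a model of cost at most $|J|/\lambda+O(|J|/q)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{prime} to a segment of $A$ of length $q^4$. The cover $\Sigma_p$ has degree $d=O(q^{300})$. Cut it with $\tau=q^{-3}$.

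The $G$-translates of $A$ project to closed geodesics in $\Sigma_p$ of total length $d\lambda$. These have $O(dq)$ transverse crossings with the geodesics over $\eta$. By regularity, each of them crosses at least a constant times $q^4$ distinct geodesics over $\eta$. So it crosses no selected one with probability $O(1/q)$.

By Markov's inequality, some outcome has all three of the following properties: $\per(M)=O(d/q^3)$; there are $O(d/q^2)$ crossings with selected geodesics; and the closed geodesics with no such crossing have total length $O(d\lambda/q)$.

The crossings divide the other closed geodesics into $O(d/q^2)$ chords, of total length $(1-O(1/q))d\lambda$. A chord lying along a selected geodesic is assigned to either adjacent region. By Lemma \ref{axes} the chords have delay $O(q)$. By Lemma \ref{chords}(2) and \eqref{modelcost}, after prolongation by $O(q)$ they have a model of cost at most $(1+O(1/q))d$.

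Each prolonged chord has a $G$-translate in $A$. Using the stabilizer of $A$, place these translates one after another, with gaps larger than a suitable constant and of length $O(q)$. This batch of segments occupies length $(1+O(1/q))d\lambda$, of which $O(d/q)$ is gaps. Fill $\pi_A(J)$ with successive batches, leaving gaps at both ends. The unused length is $O(dq)=O(|J|/q)$. The number of batches is at most $(1+O(1/q))|J|/(d\lambda)$, and we use a separate copy of the model for each.

Finally, for each placed segment $I'$, use (H2) to choose $I\subset J$ with $H^\pm(I)\subset H^\pm(I')$ and with endpoints within $O(1)$ of those of $I'$. The gaps make the segments $I$ disjoint. Add to the model the segments joining corresponding endpoints of $I$ and $I'$. These lie in $H^\pm(I')$ and miss the interior of $H^\pm(I)$. We obtain a model for the segments $I$, at extra cost $O(1)$ for each.
\end{proof}

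\section{Models for the Remaining Segments}

\noindent{\bf Definition.} A \emph{run} of a segment is the set of its points within distance $1$ of a given short axis, provided that this subsegment has length at least $m$.

\medskip

By Lemma \ref{axes}, runs with different axes overlap in length $O(q)$. So no run contains another, and each point lies in at most two runs.

\begin{theorem}\label{aperiodic}
Consider $k$ segments of total length at most $N$, and put $\Delta=\varepsilon N+kq^{40000}$. Their interiors contain disjoint subsegments, which we call \emph{absorbed}, with lengths between $4m$ and $T$, such that:
\begin{enumerate}
\item the absorbed segments have a model of cost $O(\Delta)$;
\item apart from total length $O(\Delta)$, every point lies in an absorbed segment, or in a run at distance at least $q$ from the absorbed subsegments of its own segment.
\end{enumerate}
\end{theorem}

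\begin{proof}
Divide the segments into \emph{blocks} of length $T$, discarding length at most $kT$. On each segment $c$, mark times at which it crosses a lift of $\eta$ at angle at least $\theta$, so that successive marks are between $1$ and $O(1)$ apart. A mark in a block is \emph{good} if it is more than $3m$ from the ends of the block, and more than $3|J|/q$ from every run $J$ of $c$. We define clashing with $B=1+\log(1/\sin\theta)$ and $t=2m$.

\medskip
\emph{Step 1: Clashes are rare.} Let $a$ be good. We claim that there are no $g\neq1$ in $G$ and $a'$ with $|a-a'|\leq q/2$ such that
\[
d(gc(a+u),c(a'+u))\leq2KB\qquad(0\leq u\leq2m).
\]
Such a $g$ would move each point of $c[a,a+2m]$ by at most $q$. Its axis would be short. By (H3), $c[a+q,a+2m-q]$ would lie in a run, contrary to the goodness of $a$.

In particular, the forward ray of $c$ at a good mark clashes with none of its own nontrivial translates. Moreover, suppose translates of the forward rays at good marks $a,a'$ clash with one fixed ray. Then either $|a-a'|\leq2KB$ or $|a-a'|>q/2$. The same statements hold for backward rays. We conclude:
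\begin{itemize}
\item[$(*)$] For a fixed ray and a fixed block, only $O(T/q)$ good marks have a forward or backward ray with a $G$-translate that clashes with the fixed ray.
\end{itemize}

Call a block \emph{rich} if it has at least $2\lceil\varepsilon T\rceil$ good marks. In a rich block, let $a$ range over the first $\lceil\varepsilon T\rceil$ good marks and $b$ over the last $\lceil\varepsilon T\rceil$. Call $(a,b)$ \emph{admissible} if no translate of the forward ray at $b$ clashes with the backward ray at $a$. By $(*)$, there are at least $\varepsilon^2T^2/2$ admissible pairs.

\medskip
\emph{Step 2: Chords are plentiful.} Assign to each rich block a prime from Lemma \ref{prime}. Suppose $f\geq1$ blocks are assigned to $p$, and let $d_0=O(T^{75})$ be the degree of $\Sigma_p$. For a large constant $C_1$, take
\[
\nu=\lceil q+C_1\varepsilon fT/d_0\rceil
\]
disjoint copies of $\Sigma_p$. Cut this cover, of degree $d=\nu d_0$, with $\tau=1/T$.

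Each of the $f$ blocks has $d$ lifts. Each lift meets $O(T)$ geodesics over $\eta$, and by regularity none of them twice. Call a lift \emph{successful} if, for some admissible $(a,b)$, the selected geodesics that it meets are exactly the two used to mark $a$ and $b$. Then $c[a,b]$ gives a chord of delay $B$.

For one lift and one pair this event has probability at least $\tau^2(1-\tau)^{O(T)}$. Different pairs give disjoint events. So the number of successful lifts of a block has mean $e\geq c_0\varepsilon^2d$, for a constant $c_0>0$.

This number is a sum of $\nu$ independent variables with values in $[0,d_0]$, so its variance is at most $d_0e$. By Chebyshev's inequality, it is below $e/2$ with probability at most
\[
4d_0/e=O(1/(\varepsilon^2q))=O(\varepsilon).
\]
Fix an outcome in which all but $O(\varepsilon f)$ blocks have at least
\[
c_0\varepsilon^2d/2\ \geq\ c_0C_1fT/(2q)
\]
successful lifts. Discard the exceptional blocks.

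\medskip
\emph{Step 3: Choosing the chords.} Go through the remaining blocks in order. For each, we choose a successful lift whose rays and their deck translates clash with no ray already chosen in the same copy of $\Sigma_p$.

There are at most $2f$ earlier rays. For each of them, $(*)$ leaves $O(T/q)$ marks at which a clash is possible. For each such mark, only $O(1)$ elements of $G$ bring the marked point within $KB$ of the start of the earlier ray. Thus $O(fT/q)$ lifts are excluded, and a choice exists if $C_1$ is large.

Goodness and admissibility exclude clashes among the translates of the two rays of a single chord. So Lemma \ref{chords}(1) applies. Declare the chosen segments $c[a-2m,b+2m]$ to be absorbed. By \eqref{modelcost} they have a model of cost $O(d+fm)$. Summing over the $O(T^3)$ primes gives $O(\varepsilon N+qT^{78})=O(\Delta)$, which proves (1).

\medskip
\emph{Step 4: What is left.} The discarded parts have length $O(\varepsilon N+kT)$. In every other block, rich or not, only $O(\varepsilon T)$ good marks lie outside the absorbed segments. The marks that are neither good nor in a run number $O(N/q)$, since the sum of the lengths of the runs is at most $2N$. As the marks are $O(1)$ apart, the runs and absorbed segments cover all but length $O(\Delta)$.

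Consider a run $J$ within distance $q$ of an absorbed segment $c[a-2m,b+2m]$. It contains neither $c(a)$ nor $c(b)$. So either it lies in $c[a,b]$, or it is within $3m$ of one of these two points. In the latter case goodness gives $|J|<qm$. Omitting all such runs uncovers length $O(qm)=O(T/q)$ for each absorbed segment. This proves (2).
\end{proof}

\section{The Sharp Bound}

We first locate the thin strips of the core.

\begin{lemma}\label{thin}
There are $O(n)$ segments in $\partial\Ct$, of total length at most $L/2$, whose strips are separated in $X$, with the following properties. The part of $\Co$ outside the open strips has cost $O(n)$ and is covered by $O(n)$ unit balls. Its union with the segments is a deformation retract of $\Co$.
\end{lemma}

\begin{proof}
If $n=1$, take one segment of length $L/2-s/2$. Let $n\geq2$. No disc of radius $1/2$ meets three boundary lines of $\Ct$, since an ideal triangle has inradius $\frac12\log3>\frac12$.

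Call two boundary lines close if their distance is less than $1/100$. On each line of a close pair, consider the interval of points within $1/100$ of the other line. The two intervals have equal length, and intervals of different pairs are disjoint. The common perpendiculars of close pairs are disjoint, and project to pairwise nonhomotopic essential simple arcs. So there are at most $3(n-1)$ orbits of close pairs under $S$. No nontrivial element preserves a pair.

At boundary points outside all these intervals, the inward normals of length $1/200$ are disjoint. Since $\Area(\Co)=2\pi(n-1)$, these points have total length $O(n)$ in $\partial\Co$.

For each orbit of pairs choose one of the two intervals. Remove length $10$ from both ends, and discard it if no segment remains. The resulting segments $I$ have total length at most $L/2$. The perpendiculars along $I$ cross $\Ct$ in arcs shorter than $1/100$, and meet the opposite line almost orthogonally. Hence $\pi_{\Ct}(\St(I))$ lies within $1/10$ of $I$. Distinct $S$-translates of our segments are more than $2/5$ apart, by the observation about three lines. So the strips are separated.

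Each strip meets the core in a thin quadrilateral, which retracts to $I$ and its two short sides. The rest of the core has area $O(n)$ and is bounded by $O(n)$ curves of total length $O(n)$. This gives the remaining assertions.
\end{proof}

\begin{lemma}\label{clear}
Suppose some strips are separated in $X$, and their central segments lie in an $S$-invariant closed convex set $R$. Let $U\subset\HS$ be connected, with $\pi_R(U)$ of diameter $O(1)$. After deleting $O(1)$ intervals of length $O(1)$ from each central segment, all $S$-translates of the remaining strips are at distance at least $1$ from $U$.
\end{lemma}

\begin{proof}
For a segment $I\subset R$, (H1) gives $d(\pi_Iz,\pi_I\pi_Rz)=O(1)$. So $\pi_I(U)$ has bounded diameter. If it contains an endpoint of $I$, it suffices to shorten $I$ at both ends. Otherwise $U\subset\St(I)$. This happens for at most one translate of one strip, and there we also delete a neighborhood of $\pi_I(U)$.
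\end{proof}

We refer to this as \emph{clearing} $U$.

\begin{proof}[Proof of Theorem \ref{B}]
Put $N=n+L+\ell$, $q=(N/n)^{1/40001}$ and $\Delta=\varepsilon N$. Then
\[
nq^{40000}=N/q\leq\Delta\leq n^\delta N^{1-\delta}.
\]
If $q$ is bounded, Theorem \ref{A} gives the result. So assume $q$ is large. We show that $D(S,\gamma)\leq L/(2s)+O(\Delta)$.

We will build a cover, a polygonal set $Z$ and a list of strips to which Lemma \ref{replace} applies. When a strip is shortened or dropped from the list, its central segment stays in $Z$ unless we say otherwise.

\medskip
\emph{Step 1: The tail.} Let $c:[0,\ell]\to\HS$ be the shortest path from $\Ct$ to $\gamma o$. Apply Theorem \ref{aperiodic} to it. Let $J_i=c[a_i,b_i]$, $1\leq i\leq k$, be its runs at distance at least $q$ from the absorbed segments, listed in order. Let $A_i$ be the axis of $J_i$ and $\lambda_i$ its period. Let $w_i$ generate its stabilizer, translating in the direction of $c$. Put
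\[
z_i'=\pi_{A_i}(c(a_i)),\qquad z_i=\pi_{A_i}(c(b_i)),\qquad b_0=0,\qquad a_{k+1}=\ell.
\]
For $0\leq i\leq k$, the $i$th \emph{bridge} is the part of $c$ between times $b_i$ and $a_{i+1}$. If $a_{i+1}<b_i$, it has length $O(q)$. Since $k\leq2\ell/m$, the bridges have total length $O(\Delta)$ outside the absorbed segments. Our plan is to wrap each $J_i$ around a short loop.

Start with the strips of Lemma \ref{thin}, and let $Z$ be the deformation retract given there. Clear $\{o\}$. If $\ell=0$, also clear $\{\gamma o\}$ and go to Step 4.

Otherwise extend $c$ to a ray. For a large constant $t_0$, the projection of $H_c(t_0)$ to $\Ct$ has diameter less than $s/2$. So this half-plane is separated in $X$. Clear $c\cup H_c(t_0)$ and add $c[0,a_1]$ to $Z$. If $a_1>t_0+1$, add the strip of $c[t_0+1,a_1]$ to the list. If $k=0$, go to Step 4.

Let $\rho=C_2q$, for a large constant $C_2$. Let $P_i$ be the strip of the segment of $A_i$ with midpoint $z_i$ and length $2\rho$. For $i=1,\dots,k$ we will construct $X_i=\HS/S_i$, with $S\leq S_i$, and modify $Z$ so that the following holds.
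\begin{itemize}
\item[$(\dagger_i)$] The set $Z\subset X_i$ is connected, carries $\pi_1(X_i)$ and contains the image $x$ of $o$. The listed strips are separated, avoid $x$, and meet $Z$ exactly in their central segments. The strip $P_i$ embeds in $X_i$, avoids $x$ and the listed strips, and meets $Z$ exactly in its central segment.
\end{itemize}

\medskip
\emph{Step 2: The first run.} The axis $A_1$ may travel far through the core, so this run needs separate treatment. Let $\widetilde Z$ be the preimage of $Z$, and let $R$ be the closed $2$-neighborhood of its convex hull. Any two points of $\widetilde Z$ are joined by three geodesic segments lying within distance $1$ of $\widetilde Z$. So $R$ lies within $O(1)$ of $\widetilde Z$. In particular, $R/S$ contains $O(N)$ points of any fiber of $X\to\Sigma$. Also $R$ lies within $a_1+2$ of $\Ct$. Therefore $z_1'\in R$ and $d(z_1,R)\geq m-3$.

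Since $A_1\not\subset\Ct$, we have $S\cap\langle w_1\rangle=1$. The points $w_1^{-j}z_1$ thus have distinct images in one fiber of $X$. Hence $\sigma=A_1\cap R$ is a chord of length $O(N\lambda_1)$ and delay $O(1)$. Use Lemma \ref{chords} to prolong it by $O(q)$ to a segment $\sigma^+$ whose half-planes are separated in $X$.

Join each end of $\sigma$ to $\widetilde Z$ by a segment in $R$ of length $O(1)$. At each end, clear the union of this segment, the prolongation and the half-plane. This is allowed by Lemma \ref{rays}(1). Add the two joining segments and the two prolongations to $Z$.

Call a point of $\sigma$ \emph{deep} if it is more than $3\rho$ from the ends of $\sigma$, and lies in an $S$-translate of a listed strip, more than $3\rho$ from its boundary. Call an integer $j$ \emph{bad} if $w_1^{-j}z_1$ is within $3\rho$ of $\sigma^+$ and is not deep. Bad integers are positive, since $d(z_1,R)\geq m-3$, and they have size $O(N)$.

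There are $O(nq)$ bad integers. Indeed, $O(q)$ of them give points outside $\sigma$ or within $3\rho$ of its ends. Each of the others gives a point within $O(1)$ of a point of $Z$ that is outside the strips or within $O(\rho)$ of an end of a central segment. That part of $Z$ is covered by $O(nq)$ unit balls.

By Lemma \ref{div}, there is an integer $r$ dividing no bad integer, with
\[
0<r\lambda_1-|\sigma^+|=O\bigl(q\sqrt{nqN}\bigr)=O(N/q).
\]
Close $A_1$ with exponent $r$, and add the central segment of the new strip to $Z$. We obtain $X_1$, with $S_1=\langle S,w_1^r\rangle$, and $Z$ carries its fundamental group.

By the choice of $r$, some $\langle w_1^r\rangle$-translate $z$ of $z_1$ either lies in the new strip, more than $3\rho$ from its boundary, or is deep. In the first case $(\dagger_1)$ holds.

In the second case, let $\St(I)$ be the strip containing $z$. The segment $I''\subset A_1$ of length $4\rho$ centered at $z$ lies in $R$ and far inside $\St(I)$. So it lies within $O(1)$ of $I$. By (H2), the translate of $P_1$ centered at $z$ lies inside the strip of $\pi_I(I'')$. In $Z$, replace $\pi_I(I'')$ by $I''$ and the two perpendiculars from its ends to $I$. Remove from the listed strip the part over a slightly larger interval. Now $(\dagger_1)$ holds in this case too.

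\medskip
\emph{Step 3: The later runs.} Assume $(\dagger_i)$. The segment $c[b_i,\ell]$ is a point or stays at distance at least $1$ from $A_i$. So it projects to within $O(1)$ of $z_i$, and lies in $P_i$. Add $[z_i,c(b_i)]$ and the $i$th bridge to $Z$. If $i=k$, then $Z$ now contains the image $y$ of $\gamma o$. Since $\gamma o\in P_k$, we have $y\neq x$.

Suppose $i<k$. Add to $Z$ the segment $[c(a_{i+1}),z_{i+1}']$, and the segment $I\subset A_{i+1}$ of length $2\rho$ centered at $z_{i+1}'$. The axis $A_{i+1}$ passes within $1$ of $c(b_{i+1})$. By Lemma \ref{axes}, its projection to $A_i$ lies within $O(q)$ of $z_i$. Symmetrically, $A_i$ and the added path from $z_i$ to $z_{i+1}'$ project to within $O(q)$ of $z_{i+1}'$ on $A_{i+1}$. These constants do not depend on $C_2$.

For large $C_2$, the half-planes $H^\pm(I)$ are therefore at distance at least $1$ from $A_i$ and from that path. Each contains a ray of $A_{i+1}$. By (H1), they project to within $O(q)$ of $z_i$ on $A_i$, again independently of $C_2$. So they lie well inside $P_i$, as does everything we have added. They are thus separated in $X_i$, and meet $Z$ only at the ends of $I$.

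Put $t=d(z_{i+1}',z_{i+1})$, so that $m-2\leq t\leq|J_{i+1}|$. There are $O(q)$ integers $j$ with $|t-j\lambda_{i+1}|\leq3\rho$. All are positive and of size $O(t)$. By Lemma \ref{div}, choose $r$ dividing none of them, with
\[
2\rho<r\lambda_{i+1}=O(q\sqrt{qt})=O(|J_{i+1}|/q).
\]
Close $A_{i+1}$ with exponent $r$, and add the central segment of the new strip to $Z$. Since $t$ is more than $3\rho$ from every multiple of $r\lambda_{i+1}$, a $\langle w_{i+1}^r\rangle$-translate of $P_{i+1}$ lies inside the new strip. This gives $(\dagger_{i+1})$.

For each $1\leq i\leq k$, we also add to the list the strips of the absorbed segments in the $i$th bridge. To see that this is allowed, note that they lie in the half-plane ahead of $c(b_i+q)$. Apply Lemma \ref{rays}(1) to the $1$-neighborhood of $A_i$. It shows that this half-plane misses that neighborhood and projects to within $O(1)$ of $z_i$. So the strips lie well inside $P_i$. If $i<k$, then symmetrically they miss the $1$-neighborhood of $A_{i+1}$ and project to within $O(1)$ of $z_{i+1}'$. They are therefore far from $H^\pm(I)$, where all later changes take place. Thus they are separated, and meet $Z$ only in their central segments.

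\medskip
\emph{Step 4: Adding up.} Replace the listed strips along the zeroth bridge by the strips of the absorbed segments that they contain. We have deleted only $O(1)$ intervals of length $O(q)$ along that bridge. So only $O(1)$ absorbed segments are lost, of total length $O(T)$.

The listed strips now avoid $x$ and $y$. The part of $Z$ outside them has cost
\[
O(nq)+O(N/q)+O(\Delta)+O(T)=O(\Delta).
\]
The four terms account for the rest of the core, the closing of the axes, the unabsorbed parts of the bridges, and the lost segments.

The central segments are of two kinds. Those in the tail have a model of cost $O(\Delta)$. The others are $O(n)$ segments in $\partial\Ct$, of total length at most $L/2$. Apply Theorem \ref{aperiodic} to the latter. Their absorbed subsegments have a model of cost $O(\Delta)$. Remove length $O(q)$ from both ends of each run in part (2) of that theorem. This makes the runs disjoint and loses length $O(N/q)$. Apply Theorem \ref{periodic} to each of them. Every period is at least $s$, so these models have total cost at most
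\[
\frac{L}{2s}+O(N/q).
\]
The parts of the central segments that have received no model have length $O(\Delta)$. Lemma \ref{replace}, applied to all the subsegments that have received one, gives
\[
D(S,\gamma)\leq\frac{L}{2s}+O(\Delta).
\]
This proves the theorem for closed surfaces.

\medskip

Finally, suppose $\partial\Sigma\neq\varnothing$. Carry out the argument in the double of $\Sigma$. This does not change $n$, $L$ or $\ell$, and intersecting the resulting subgroup with $G$ does not increase its index. We need only check that the axis $A$ of a run $J\subset\partial\Ct$ has period at least the systole $s$ of $\Sigma$ itself. For large $q$, the lifts of $\partial\Sigma$ are short axes. If $A$ crossed one, it would cross its translates at intervals of length at most $q$. By Lemma \ref{axes}, one of these would separate the ends of $J$. This is impossible, since $\Ct$ lies on one side of every such lift. So $A$ projects into one half of the double, and its period is at least $s$.
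\end{proof}

\section{Lower Bounds}

\begin{proof}[Proof of Corollary \ref{asym}]
Theorem \ref{B} gives the upper bound. For the lower bound, let $a\in G$ have translation length $s$, and take $o$ on its axis. Fix $b$ not commuting with $a$, so that $\langle a,b\rangle$ is free of rank two. For a prime $p$, put
\[
S=\langle a^p,\ bab^{-1},\ \dots,\ b^{n-1}ab^{1-n}\rangle,\qquad\gamma=a.
\]
Then $S$ has rank $n$ and infinite index, $\gamma\notin S$, and $\ell=0$. The fundamental group of $X$ is carried by a graph of length $ps+O_n(1)$. The boundary of a thin neighborhood of this graph contains a curve around each end of $X$. Hence $L\leq2ps+O_n(1)$.

If $G'$ contains $S$ and omits $a$, the orbit of the coset $G'$ under $\langle a\rangle$ has exactly $p$ elements. So $D(S,\gamma)\geq p$. By the prime number theorem, we can choose $p\sim t/(2s)$ with $L\leq t$.
\end{proof}

We end with two examples of large rank, on closed orientable surfaces.

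\medskip

\noindent{\bf The terms in $n$ and $\ell$.} Let $a,b$ be simple closed geodesics that meet once, at the basepoint. In the infinite cyclic cover dual to $b$, take $k$ consecutive copies of $\Sigma$ cut along $b$. Let $S$ be the fundamental group of their union, based on its last boundary circle. Then $n-1=k|\chi(\Sigma)|$ and $L=2|b|$. Also $a^{-j}ba^j\in S$ for $0\leq j\leq k$.

For $1\leq t\leq k$, the element $\gamma=a^tba^{-t}$ is not in $S$, since its closed geodesic in the cyclic cover lies outside this union. Suppose $G'\geq S$ has index at most $k+t$. Then $a^r\in G'$ for some $1\leq r\leq k+t$. The interval $[t,t+k]$ contains a multiple $t+j$ of $r$. Hence
\[
\gamma=a^{t+j}(a^{-j}ba^j)a^{-t-j}\in G'.
\]
Thus $D(S,\gamma)>k+t$. Taking $t=1$ and $k\to\infty$ shows that the coefficient $1/|\chi(\Sigma)|$ in Theorem \ref{A} is optimal. If $a$ is a systole, then $\ell\leq2ts+|b|$, and so
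\[
D(S,\gamma)\geq\frac{n-1}{|\chi(\Sigma)|}+\frac{\ell}{2s}-O(1).
\]
Here $L$ is fixed while $\ell\to\infty$ with $t$. So Theorem \ref{A} needs its term linear in $\ell/s$.

\medskip

\noindent{\bf The two sharp coefficients together.} Suppose $\Sigma$ has genus at least three, and a systole $a$ bounds a one-holed torus. For an odd prime $p$, a $p$-cycle is a commutator. So the torus has a $p$-sheeted cover with connected boundary. Let $S$ be its group and let $\gamma=a$. Then $n-1=p$, $L=ps$, $\ell=0$ and $D(S,\gamma)\geq p$, whereas
\[
\frac{n-1}{|\chi(\Sigma)|}+\frac{L}{2s}\leq\frac{3p}{4}.
\]

\begin{thebibliography}{99}

\bibitem{AGPS} T.~Aougab, J.~Gaster, P.~Patel and J.~Sapir, \emph{Building hyperbolic metrics suited to closed curves and applications to lifting simply}, arXiv:1603.06303.

\bibitem{AN} M.~Arenas and M.~Neumann-Coto, \emph{Measuring complexity of curves on surfaces}, arXiv:1712.06671.

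\bibitem{Bertram} E.~Bertram, \emph{Even permutations as a product of two conjugate cycles}, J. Combin. Theory Ser. A \textbf{12} (1972), 368--380.

\bibitem{Bou} K.~Bou-Rabee, \emph{Quantifying residual finiteness}, J. Algebra \textbf{323} (2010), 729--737.

\bibitem{BE} B.~H. Bowditch and D.~B.~A. Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{Gaster} J.~Gaster, \emph{Lifting curves simply}, arXiv:1501.00295.

\bibitem{HP} M.~F. Hagen and P.~Patel, \emph{Quantifying separability in virtually special groups}, arXiv:1501.07001.

\bibitem{Hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{LLM} N.~Lazarovich, A.~Levit and Y.~Minsky, \emph{Surface groups are flexibly stable}, arXiv:1901.07182.

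\bibitem{LMP} L.~Louder, D.~B. McReynolds and P.~Patel, \emph{Zariski closures and subgroup separability}, arXiv:1510.04144.

\bibitem{Patel} P.~Patel, \emph{On a theorem of Peter Scott}, arXiv:1204.5135.

\bibitem{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565; correction, \textbf{32} (1985), 217--220.

\bibitem{Stallings} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
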